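\documentclass[12pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}

\title{On generalized quadrangles with a primitive automorphism group
of socle $\PSL(2,q)$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Feng and Lu proved that $W(2)$ is the only finite thick generalized
quadrangle admitting a point-primitive and line-primitive automorphism
group with socle $\PSL(2,q)$, $q\ge4$. We give a short proof of this
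theorem that needs no computer. Dihedral stabilizers in odd
characteristic are excluded by congruences and Higman's inequality. All
other stabilizers are treated together, by counting the fixed points and
fixed lines of one cyclic subgroup of order $2$, $3$ or $4$.

\medskip
\noindent Keywords: generalized quadrangle; primitive group; projective
special linear group; fixed substructure
\end{abstract}

\section{Introduction}\label{intro}

A point-line incidence structure is a \emph{generalized quadrangle} if
its incidence graph has diameter $4$ and girth $8$. All structures in this
paper are finite. A generalized quadrangle has \emph{order} $(s,t)$ if
there are $s+1$ points on every line and $t+1$ lines through every point,
and it is \emph{thick} if it has an order with $s,t\ge2$. Interchanging
points and lines gives the \emph{dual} quadrangle, of order $(t,s)$. By an
\emph{automorphism group} we mean a group of automorphisms of the
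incidence graph that map points to points. Our general reference is
\cite{Payne}.

Generalized quadrangles go back to Tits \cite{Tits}, and one would like to
recognize the classical ones by their symmetry. Bamberg, Giudici, Morris,
Royle and Spiga \cite{BGMRS} showed that an automorphism group of a thick
generalized quadrangle is almost simple if it is primitive on points and on
lines. The possible socles have since been examined family by family. Feng
and Lu \cite{FL} dealt with $\PSL(2,q)$. For $\mathrm{PSU}(3,q)$ see
\cite{LZZ}, for the Suzuki and Ree groups see \cite{ABG,Arumugam}, and for
$\mathrm{PSp}(4,q)$ see \cite{OL}. Recently Burness, Feng and Lu \cite{BFL}
proved that the quadrangle is classical if the group is also
flag-transitive. They rely on \cite{FL} for the socle $\PSL(2,q)$.

In this paper we give a new proof of the theorem of Feng and Lu. Here
$W(2)$ is the quadrangle of totally isotropic points and lines of a
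$4$-dimensional symplectic space over $\mathbb F_2$, on which
$\mathrm{PSp}(4,2)'\cong\PSL(2,9)$ acts.

\begin{thm}[Feng and Lu \cite{FL}]\label{main}
Let $\cS$ be a finite thick generalized quadrangle, and let $G$ be an
almost simple automorphism group of $\cS$ with socle $\PSL(2,q)$, $q\ge4$.
If $G$ is point-primitive and line-primitive, then $q=9$ and
$\cS\cong W(2)$.
\end{thm}

The proof in \cite{FL}, the only earlier one we know of, runs through the
pairs of possible point and line stabilizers in fifteen lemmas. It uses
computer searches over values of $q$ up to about $10^5$, the classification
of fixed substructures \cite[2.4.1]{Payne}, and a theorem of Ghinelli
\cite{Ghinelli} on point-regular groups. We need none of these. We quote
only the standard facts in Section \ref{pre}, which are also used in
\cite{FL}.

One of our two arguments develops an idea of Feng and Lu. For stabilizers
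of the same type, they often find an abelian group that is transitive on the
points and on the lines fixed by an element of order $2$ or $3$. We allow
order $4$ as well, and choose the order to suit both stabilizers at once.
The idea then applies to every pair of stabilizers, of the same type or not,
unless $q$ is odd and one of them is dihedral. Ghinelli's theorem is
replaced by the well-known observation that a Haar graph of an abelian
group with valency at least $3$ contains a hexagon, cf.\ \cite{HMP}. Our
other argument settles the dihedral case. Its main points are that
Higman's inequality gives $s,t<q-1$, and that the cyclic part of the
stabilizer is almost semiregular on the other points.

Section \ref{pre} lists the quoted results. Section \ref{fixed} concerns
fixed substructures, and Section \ref{proof} contains the proof of
Theorem \ref{main}.

\section{Preliminaries}\label{pre}

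\subsection{Generalized quadrangles}

By definition, a generalized quadrangle contains no triangle, and a point
and a line are joined in the incidence graph by a unique path of length at
most $3$.

\begin{lemma}[{\cite[1.2.1--1.2.3 and 5.2.3]{Payne}}]\label{basic}
Let $\cS=(\cP,\cL)$ be a thick generalized quadrangle of order $(s,t)$.
Then:
\begin{enumerate}
\item[(i)] $|\cP|=(s+1)(st+1)$ and $|\cL|=(t+1)(st+1)$;
\item[(ii)] $t\le s^2$ and $s\le t^2$ (Higman's inequality);
\item[(iii)] $s+t$ divides $st(s+1)(t+1)$;
\item[(iv)] if $s=t=2$, then $\cS\cong W(2)$.
\end{enumerate}
\end{lemma}

\subsection{Subgroups of $\PSL(2,q)$}

Throughout, $q$ is a power of the prime $p$. We write $\rC_m$ and $\rD_m$
for the cyclic and the dihedral group of order $m$, so that
$\rD_4=\rC_2\times\rC_2$. The next lemma is a weak form of Giudici's
extension of Dickson's theorem. Its table includes the intersections that
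are not maximal in the socle, so these need no separate treatment.

\begin{lemma}[{\cite[Theorems 1.1, 2.1, 2.2]{Giudici}; see also
\cite[Table 8.1]{BHR}}]\label{maximal}
Let $G$ be almost simple with socle $X=\PSL(2,q)$, $q\ge4$. The
intersection $M$ of $X$ with a maximal subgroup of $G$ not containing $X$
appears in Table \ref{list}.
\end{lemma}

\begin{table}[ht]
\centering
\caption{The possibilities for $M$}\label{list}
\smallskip
\begin{tabular}{cll}\hline
Case & $M$ & Necessary condition\\\hline
1 & stabilizer of a point of $\mathrm{PG}(1,q)$ & \\
2 & $\rD_{2(q\pm1)/\gcd(2,q-1)}$ & \\
3 & $\rA_4$ & $q=p\equiv\pm3\pmod 8$\\
4 & $\rS_4$ & $q=p\equiv\pm1\pmod 8$\\
5 & $\rA_5$ & $q=p\equiv\pm1\pmod{10}$, or $q=p^2$, $p\equiv\pm3\pmod{10}$\\
6 & $\PSL(2,q_0)$ & $q=q_0^r$, $q_0>2$, $r$ prime, $r$ odd if $q$ is odd\\
7 & $\PGL(2,q_0)$ & $q=q_0^2$ odd\\\hline
\end{tabular}
\end{table}

The following facts are classical, see \cite[Chapter XII]{Dickson} and
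\cite[II.8]{Huppert}.

\begin{lemma}\label{cyclic}
Let $q\ge3$ and $\eta\in\{\pm1\}$.
\begin{enumerate}
\item[(i)] If $q$ is even, then the involutions of $\PSL(2,q)$ are
conjugate, and their centralizers are elementary abelian of order $q$.
\item[(ii)] If $q$ is odd and $e\ge2$ divides $(q-\eta)/2$, then
$\PSL(2,q)$ has exactly one conjugacy class of subgroups $\rC_e$, and their
normalizers are isomorphic to $\rD_{q-\eta}$.
\item[(iii)] If $q$ is odd and $e\ge3$ divides $q-\eta$, then $\PGL(2,q)$
has exactly one conjugacy class of subgroups $\rC_e$, and their normalizers
are isomorphic to $\rD_{2(q-\eta)}$.
\end{enumerate}
\end{lemma}

\section{Fixed substructures with a transitive abelian group}\label{fixed}

Let $\cS=(\cP,\cL)$ be a generalized quadrangle. For an automorphism group
$Y$ of $\cS$, let $\cP_Y$ and $\cL_Y$ be the sets of points and of lines
fixed by $Y$. The following lemma takes the place of
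\cite[Corollary 2.3 and Lemmas 2.4, 2.5]{FL}.

\begin{lemma}\label{abelian}
Suppose that $\cP_Y$ and $\cL_Y$ are both orbits of an abelian automorphism
group $A$ of $\cS$. Then $|\cP_Y|=1$, or $|\cL_Y|=1$, or
$|\cP_Y|=|\cL_Y|=4$.
\end{lemma}

\begin{proof}
Let $\Delta$ be the subgraph of the incidence graph induced on
$\cP_Y\cup\cL_Y$. The path of length at most $3$ between a fixed point and a
fixed line is unique, so it lies in $\Delta$. In particular, $\Delta$ is
connected. By transitivity, all points of $\Delta$ have the same valency,
and so do all lines. If one of these valencies is $1$, then $\Delta$ has
only one line or only one point. Assume that both are at least $2$.

As $A$ is abelian and transitive on $\cP_Y$, an element of $A$ that fixes
one point of $\Delta$ fixes all of them. It then fixes all lines of
$\Delta$, since each joins two such points. The dual statement holds too.
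After factoring out the kernel of the action on $\Delta$, we may therefore
assume that $A$ is regular on $\cP_Y$ and on $\cL_Y$. Then
$|\cP_Y|=|\cL_Y|$, and the two valencies are equal.

Suppose that a line $\ell$ of $\Delta$ contains three distinct points
$\alpha,\alpha^a,\alpha^b$ of $\Delta$, where $a,b\in A$. Since $ab=ba$, the
distinct points $\alpha^a,\alpha^b,\alpha^{ab}$ form a triangle with
distinct sides $\ell,\ell^a,\ell^b$, which is impossible. Hence the valency
is $2$, and $\Delta$ is a cycle of length at least $8$. Every line of this
cycle is within distance $3$ of a given point, so the length is exactly $8$.
\end{proof}

We combine this with the classical criterion for a normalizer to be
transitive on a set of fixed points. Its version for centralizers is used
in \cite{ABG,LZZ}.

\begin{corollary}\label{index}
Let $X$ be an automorphism group of $\cS$ that is transitive on $\cP$ and on
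$\cL$, and let $M_0$ and $M_1$ be the stabilizers of a point and of a line.
Let $Y\le M_0\cap M_1$, and let $A$ be an abelian subgroup of $N_X(Y)$.
Suppose that, for $i=0,1$,
\begin{enumerate}
\item[(i)] every $X$-conjugate of $Y$ contained in $M_i$ is conjugate to $Y$
in $M_i$;
\item[(ii)] $N_X(Y)=N_{M_i}(Y)A$.
\end{enumerate}
Then the indices $f_i=[N_X(Y):N_{M_i}(Y)]$ satisfy
\begin{equation}\label{key}
f_0=1,\quad\text{or}\quad f_1=1,\quad\text{or}\quad f_0=f_1=4.
\end{equation}
\end{corollary}

\begin{proof}
Let $M_0=X_\alpha$, and suppose that $Y$ fixes $\alpha^g$, where $g\in X$.
Then $Y^{g^{-1}}\le M_0$, so $Y^{g^{-1}}=Y^m$ for some $m\in M_0$ by (i). Now
$mg\in N_X(Y)$ and $\alpha^{mg}=\alpha^g$. Thus $\cP_Y$ is the orbit of
$\alpha$ under $N_X(Y)$, and it has length $f_0$. By (ii), it is also the
orbit of $\alpha$ under $A$. Dually, $\cL_Y$ is an $A$-orbit of length $f_1$,
and Lemma \ref{abelian} applies.
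\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Let $\cS=(\cP,\cL)$ and $G$ be as in Theorem \ref{main}, let $(s,t)$ be the
order of $\cS$, and put $X=\PSL(2,q)$. Since $\PSL(2,5)\cong\PSL(2,4)$, we
may assume that $q\ne5$. Choose a point $\alpha$ and a line $\ell$, and set
$M_0=X_\alpha$ and $M_1=X_\ell$. By primitivity, $X$ is transitive on $\cP$
and on $\cL$, and both $M_0$ and $M_1$ appear in Table \ref{list}. Thus
\begin{equation}\label{count}
[X:M_0]=(s+1)(st+1),\qquad [X:M_1]=(t+1)(st+1),
\end{equation}
and consequently
\begin{equation}\label{ratio}
(s+1)|M_0|=(t+1)|M_1|.
\end{equation}

As noted in \cite{FL}, Case 1 does not occur. Indeed, it would make $X$
$2$-transitive on $\cP$ or on $\cL$, whereas some pairs of points are
collinear and some are not, and dually. Both indices in \eqref{count} are at
least $15$, so $q\neq7$ in Case 4 and $q\ne9$ in Case 5. It follows that, for
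odd $q$, the groups in Cases 2--5 have order prime to $p$.

\subsection{$q$ is odd and one of $M_0,M_1$ is in Case 2}\label{dihedral}

We show that this situation does not arise. By duality, we assume throughout
this subsection that $q\ge7$ is odd and $M_0\cong\rD_{2n}$, where
$n=(q-\delta)/2\ge3$ and $\delta\in\{\pm1\}$. Then
\begin{equation}\label{points}
|\cP|=(s+1)(st+1)=\tfrac12q(q+\delta)=(2n+\delta)(n+\delta).
\end{equation}
Let $q_0$ be the $p$-part of $|M_1|$. This agrees with the notation of
Table \ref{list} in Cases 6 and 7, and $q_0=1$ in Cases 2--5.

\begin{lemma}\label{three}
The following hold:
\begin{enumerate}
\item[(i)] $s<q-1$ and $t<q-1$;
\item[(ii)] the $p$-parts of $s+1$ and $st+1$ are $q_0$ and $q/q_0$
respectively;
\item[(iii)] $n$ divides $2s(t+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By Higman's inequality,
$\max\{s^2,t^2\}\le s^2t<|\cP|\le\frac12q(q+1)<(q-1)^2$.

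(ii) Suppose that $p$ divides $t+1$. As $p\nmid|M_0|$, it also divides $s+1$
by \eqref{ratio}, and so $st+1\equiv2\pmod p$. Then $q$ divides $s+1$ by
\eqref{points}, contrary to (i). Hence $p\nmid t+1$, and the claim follows
from \eqref{ratio} and \eqref{points}.

(iii) Let $Z$ be the cyclic subgroup of order $n$ in $M_0$. Suppose that an
element $z\in Z$ of order greater than $2$ fixes $\alpha^g$, where $g\in X$.
Then $gzg^{-1}$ lies in $M_0$, hence in $Z$, and so $g$ normalizes
$\langle z\rangle$. By Lemma \ref{cyclic}(ii) we have
$N_X(\langle z\rangle)=M_0$, so $\alpha^g=\alpha$. Therefore every $Z$-orbit on
$\cP\setminus\{\alpha\}$ has length $n$ or $n/2$. The $s(t+1)$ other points
collinear with $\alpha$ form a union of such orbits.
\end{proof}

\begin{lemma}\label{subfield}
The group $M_1$ is in neither Case 6 nor Case 7.
\end{lemma}

\begin{proof}
Suppose otherwise. By Lemma \ref{three}(ii), $q_0$ divides both $s+1$ and
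$st+1$, so
\begin{equation}\label{tmod}
t\equiv1\pmod{q_0}.
\end{equation}

In Case 7 we have $|M_1|=q_0(q-1)>|M_0|$, so $s>t>q_0$ by \eqref{ratio} and
\eqref{tmod}. Then $|\cL|>st^2>q_0^3$, whereas
$[X:M_1]=\frac12q_0(q_0^2+1)$.

In Case 6 we have
\[
|\cL|=\frac{q}{q_0}\cdot\frac{q+\delta}{q_0+\delta}\cdot u,
\qquad\text{where } u=\frac{q-\delta}{q_0-\delta},
\]
and all three factors are odd integers because $q_0$ and $r$ are odd. Now $u$
divides $n$, and $|\cP|\equiv1\pmod n$ by \eqref{points}, so $u$ is prime to
$st+1$. Hence $t+1=ku$ with $k$ odd. Since $u\equiv1\pmod{q_0}$, we get
$k\equiv2\pmod{q_0}$ from \eqref{tmod}. (This congruence also occurs in
\cite[Lemma 4.6]{FL}.) As $k\ne2$, it follows that $k\ge q_0+2$. Thus
$t+1>(q_0-\delta)u\ge q-1$, contrary to Lemma \ref{three}(i).
\end{proof}

\begin{lemma}\label{coprime}
The group $M_1$ is in none of Cases 2--5.
\end{lemma}

\begin{proof}
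Suppose otherwise. By Lemma \ref{three}(ii), $st+1=cq$ for a positive
integer $c$. Then \eqref{points} gives $q=2c(s+1)-\delta$, and so
\begin{equation}\label{nt}
n=c(s+1)-\delta,\qquad t=\frac{cq-1}{s}=2c^2+\frac{(2c+\delta)(c-\delta)}{s}.
\end{equation}

First let $c=1$, so that $t=2+(1-\delta)/s$. Since $st+1=q\ge7$ and
$s\le t^2$, the order $(s,t)$ is $(2,3)$, $(3,2)$ or $(4,2)$. The first two
violate Lemma \ref{basic}(iii). In the third, $q=9$ and $|\cL|=27$, which does
not divide $|X|=360$.

Now let $c\ge2$. Then $s^2\ge t>2c^2$, so $s>c$ and the integer
$b=s-1+\delta c$ is nonnegative. We have $s(t+1)=cq+s-1=2cn+b$, so $n$ divides
$2b$ by Lemma \ref{three}(iii). If $c\ge3$, then
$n-2b\ge(c-2)(s-1)-1>0$. If $c=2$, then $n$ is odd and so divides $b$, while
$b\le s+1<n$. In both cases $b=0$, that is, $\delta=-1$ and $s=c+1$. Now
\eqref{nt} gives $t=2c^2+2c-1>(c+1)^2=s^2$, contrary to Higman's inequality.
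\end{proof}

\subsection{The remaining cases}\label{rest}

By Lemmas \ref{subfield} and \ref{coprime}, Case 2 can occur only if $q$ is
even. We distinguish four situations and fix an integer $e$ in each. The
Cases still open to $M_0$ and $M_1$ are read off from Table \ref{list}.
\begin{center}
\begin{tabular}{clcc}\hline
 & Situation & Cases & $e$\\\hline
(a) & $q$ even & 2, 6 & 2\\
(b) & $q\equiv\pm3\pmod8$ & 3, 5, 6 & 2\\
(c) & $q\equiv\pm1\pmod8$, and $M_0$ or $M_1$ is in Case 5 & 4, 5, 7 & 3\\
(d) & $q\equiv\pm1\pmod8$, and neither is in Case 5 & 4, 6, 7 & 4\\\hline
\end{tabular}
\end{center}
In (c) we have $p\ge7$ and $q\ge31$, since $q\ne9$. Hence in each of (b), (c)
and (d) there is a unique $\eta\in\{\pm1\}$ with $q\equiv\eta\pmod{2e}$.

\begin{lemma}\label{values}
For $i=0,1$, the group $M_i$ has exactly one conjugacy class of subgroups
$Y\cong\rC_e$, and $f_i=[N_X(Y):N_{M_i}(Y)]$ is as in Table \ref{normalizers}.
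Moreover, $f_0$ and $f_1$ satisfy \eqref{key}.
\end{lemma}

\begin{table}[ht]
\centering
\caption{Normalizers of $Y\cong\rC_e$; in Case 7, $\eta_0=\pm1$ and
$q_0\equiv\eta_0\pmod e$}\label{normalizers}
\smallskip
\begin{tabular}{ccccc}\hline
$q$ & Case & $N_X(Y)$ & $N_{M_i}(Y)$ & $f_i$\\\hline
even & 2 & abelian of order $q$ & $\rC_2$ & $q/2$\\
even & 6 & abelian of order $q$ & of order $q_0$ & $q/q_0$\\
odd & 3, 4, 5 & $\rD_{q-\eta}$ & $\rD_{2e}$ & $(q-\eta)/(2e)$\\
odd & 6 & $\rD_{q-\eta}$ & $\rD_{q_0-\eta}$ & $(q-\eta)/(q_0-\eta)$\\
odd & 7 & $\rD_{q-1}$ & $\rD_{2(q_0-\eta_0)}$ & $(q_0+\eta_0)/2$\\\hline
\end{tabular}
\end{table}

\begin{proof}
By Lemma \ref{cyclic}, $X$ has a single class of subgroups $\rC_e$, with the
normalizers shown. In Case 2, $M_i$ is dihedral of twice odd order, so its
involutions are conjugate and self-centralizing. In Cases 3, 4 and 5, the
pair $(M_i,e)$ is one of $(\rA_4,2)$, $(\rS_4,3)$, $(\rS_4,4)$, $(\rA_5,2)$,
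$(\rA_5,3)$. For each of these, the subgroups $\rC_e$ form one class and have
normalizer $\rD_{2e}$. In Cases 6 and 7 we apply Lemma \ref{cyclic} with $q_0$
in place of $q$. For this, note that if $q$ is odd in Case 6, then
$e\in\{2,4\}$ and $q_0\equiv q\pmod8$. In Case 7, $e\in\{3,4\}$ is prime to
$p$, and $\eta=1$. This establishes the first assertion.

After replacing $\ell$ by a suitable image under $X$, we may assume that
$M_0\cap M_1$ contains a subgroup $Y\cong\rC_e$. Condition (i) of Corollary
\ref{index} holds by the first assertion. If $q$ is even, then condition (ii)
holds with $A=N_X(Y)$. If $q$ is odd, let $A$ be a cyclic subgroup of index
$2$ in $N_X(Y)$. The groups $N_{M_i}(Y)$ are not cyclic, so they are not
contained in $A$, and (ii) holds again.
\end{proof}

\begin{lemma}\label{final}
We have $|\cP|=|\cL|$, and $(q,|\cP|)$ is one of $(8,28)$, $(8,36)$,
$(16,68)$, $(31,620)$, $(9,15)$.
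\end{lemma}

\begin{proof}
We compare Table \ref{normalizers} with \eqref{key}. Note that if $q$ is odd,
then in Case 6 the number $f_i$ is odd and greater than $1$, since $r$ is
odd.

(a) Both $f_i$ exceed $1$, so both equal $4$. This forces $q=8$ in Case 2,
and $(q,q_0)=(16,4)$ in Case 6. Thus either $q=8$ and
$|\cP|,|\cL|\in\{28,36\}$, or $q=16$ and $|\cP|=|\cL|=68$. In the former case
$|\cP|=|\cL|$ as well, since $st+1\ge5$ divides both numbers and
$\gcd(28,36)=4$.

(b) Here $q\ge11$, so $(q-\eta)/4$ is odd and greater than $1$. Thus both
$f_i$ are odd and greater than $1$, contrary to \eqref{key}.

(c) We have $f_i\ge5$ in Cases 4 and 5, and $f_i\ge3$ in Case 7. As Case 5
occurs, this contradicts \eqref{key}.

(d) In Case 4, $q$ is a prime other than $7$, so $f_i=(q-\eta)/8$ is not $1$,
and it is $4$ only if $q=31$. In Case 7, $f_i$ is odd because
$q_0\equiv\eta_0\pmod4$, and it is $1$ only if $q_0=3$. Hence $q=31$ or $q=9$.
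If $q=31$, then both stabilizers are in Case 4 and have index $620$. If $q=9$,
then both are in Case 7 and have index $15$.
\end{proof}

We can now finish the proof. By Lemma \ref{final} we have $s=t$, so
$|\cP|=(s+1)(s^2+1)$. This is an increasing function of $s$, and its values
for $s=2,\dots,9$ are
\[
15,\ 40,\ 85,\ 156,\ 259,\ 400,\ 585,\ 820.
\]
The only one that appears in Lemma \ref{final} is $15$. Therefore $q=9$ and
$s=t=2$, and $\cS\cong W(2)$ by Lemma \ref{basic}(iv). This proves
Theorem \ref{main}. \qed

\end{document}
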